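# Bonferroni Critical Values and the Cost of Search in Testing-Based Forward Model Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies forward selection in sparse linear regression when entry is decided by $t$-tests. Let $s$ be the sparsity and $p$ the number of covariates. Under bounded sparse eigenvalues, the selected model is shown to lie, with high probability, in a nonrandom family of only $\exp(O(s\log\log p))$ models. As a result, heteroskedasticity-robust tests need no correction for the number of possible selection paths: any fixed multiple greater than one of the Bonferroni critical value suffices. In addition, the squared prediction error is $O(s\log\log p/n)$ plus a term due only to small coefficients, which improves on the Lasso rate when signals are strong. An example shows that the iterated logarithm cannot be removed. The paper also determines when the uninflated Bonferroni value works, answering a question of Kozbur (2020).

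**Keywords:** model selection, forward regression, sparsity, hypothesis testing, oracle inequality.

## 1. Introduction

This paper concerns *Testing-Based Forward Model Selection* (TBFMS) in high-dimensional linear regression. At each step the procedure tests every excluded covariate given the current model and admits the most significant one. It stops when none is significant. It is the usual form of forward selection in applied work.

The difficulty in analyzing it is that the current model is random. A Bonferroni correction accounts for $p$ tests. After $k$ steps, however, there are about $p^k$ models on which the tests might have been conditioned.

Kozbur (2020) handles this by controlling size simultaneously over all small models. For heteroskedastic data, he multiplies the critical value by a model-dependent factor and bounds the $\ell_1$ norms of regressions among the covariates. He obtains $O(s)$ selections and squared prediction error $O(s\log p/n)$. His simulations favor plain Bonferroni tests, and he leaves open whether those tests achieve the same bounds.

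This paper shows that nearly all of the $p^k$ models are out of reach. There are four results.

1. A procedure whose steps are not caused by unusually large noise in the entering covariate can reach only $\exp(O(k\log\log p))$ models in $k$ steps (Theorem 1). The statement is deterministic.
2. Consequently, size needs to be controlled only for the $p$ marginal scores. TBFMS then selects $O(s)$ covariates, and only small coefficients pay the factor $\log p$ in its error. Large coefficients pay $\log\log p$ (Theorems 2 and 3).
3. The factor $\log\log p$ is attained on a well-conditioned design with Gaussian errors (Theorem 4).
4. The exact Bonferroni value works if sparse eigenvalues are bounded on sets much larger than $s\log^2p$. It can fail if they are bounded only on much smaller sets, and it can fail under Kozbur's conditions (Theorems 3 and 5).

Earlier analyses of forward selection include Wang (2009), Das and Kempe (2011), and Ing and Lai (2011). Zhang (2009) obtains support recovery under irrepresentability. Without that condition, Zhang (2011a), Livshitz and Temlyakov (2014), and Kozbur (2020) show that $O(s)$ greedy steps suffice. Their arguments are uniform over the noise, which for random errors yields a factor $\log p$ whatever the signal strength. Chudik, Kapetanios and Pesaran (2018) and Kapetanios, Sarafidis and Ventouri (2026) study related multiple-testing procedures under conditions on signal strength and on proxy covariates. No irrepresentability or minimum-signal condition is used here.

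For heteroskedastic data, the standard Lasso and Post-Lasso rate is $s\log p/n$ (Belloni, Chen, Chernozhukov and Hansen, 2012). For the Lasso, a logarithmic factor persists however large the coefficients are (Bellec, 2018). Methods that can discard covariates attain $s/n$ for strong signals under sub-Gaussian noise (Zhang, 2011b; Ndaoud, 2020). Theorems 2 and 4 show that the worst-case price of never discarding a covariate is exactly an iterated logarithm. They also give one explanation of the good performance of forward selection at high signal-to-noise ratios reported by Hastie, Tibshirani and Tibshirani (2020).

The counting argument uses three classical ideas: sample compression (Littlestone and Warmuth, 1986), the perceptron mistake bound (Novikoff, 1962), and the dyadic decomposition behind the Rademacher–Menshov inequality. The example for Theorem 4 is inspired by Menshov's example for that inequality; see Kashin and Saakyan (1989).

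## 2. Precursor: The Number of Models That Forward Selection Can Reach

### 2.1. Framework

The data satisfy
$$y=\mu+\varepsilon,\qquad \mu=X\theta_0+a .$$
The $n\times p$ matrix $X$ and the approximation error $a$ are nonrandom. Random designs are covered by conditioning. Let $S_0=\operatorname{supp}(\theta_0)$ and $s=\max(1,|S_0|)$.

Each column of $X$ has squared norm $n$, and $x_j$ denotes the $j$th column divided by $\sqrt n$. Let $P_S$ be the projection onto the span of $\{x_j:j\in S\}$, and put $\tilde x_{jS}=(I-P_S)x_j$. Let $\varphi_{\min}(K)$ and $\varphi_{\max}(K)$ be the extreme eigenvalues over principal submatrices of $X'X/n$ of order at most $K$.

Throughout, $\Lambda=\log p$ and $M\ge2$ is fixed. The letters $C,c$ denote positive constants which depend only on $M$ and may change between lines.

Given distinct indices $j_1,\dots,j_r$, write $P_m=P_{\{j_1,\dots,j_m\}}$ and $P_0=0$. Define the *gain* of step $m$ and the error after it by
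$$g_m=\|P_my-P_{m-1}y\|,\qquad v_m=P_my-\mu .$$

**Definition 1** (*Reachable Models*). Fix $\mu$, an integer $k\geq 1$, $\tau>0$ and $\delta\in(0,1]$. A set of $r\le k$ indices is *reachable* if it has an ordering, and there is some $y\in\mathbb R^n$, such that $\|P_r(y-\mu)\|^2\le Mk\tau^2$ and, for every $m\le r$,

- (R1) $g_m\ge\tau$ and $\|v_{m-1}\|^2+\sum_{l=m}^rg_l^2\le Mk\,g_m^2$;
- (R2) $\|P_{m-1}x_{j_m}\|\ge\delta$ or $|\langle x_{j_m},v_{m-1}\rangle|\ge\delta g_m$.

Requirement (R1) is a crude bound which greedy paths satisfy. Requirement (R2) says that the entering covariate is correlated with the current model or with the current error.

### 2.2. Formal Analysis

**Theorem 1.** *Suppose $p\ge16$, $\varphi_{\max}(K)\le M$ and $\|\mu\|\le p^M\tau$. There is a constant $C$ such that, if $K\ge Ck/\delta^2$, the number of reachable sets is at most*
$$\exp\{Ck\log(\Lambda/\delta)\}.$$

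For fixed $\delta$, about $k$ covariates can satisfy (R2) at any one step. Counting paths therefore gives $\exp(O(k\log k))$, which is no improvement on $p^k$ when $k$ is a power of $p$. The proof instead describes the selected set without describing the order of selection.

## 3. Testing-Based Forward Model Selection

### 3.1. Framework

The $t$-statistic for covariate $j$ in the regression of $y$ on $S\cup\{j\}$ can be written as
$$W_{jS}=|\langle\tilde x_{jS},y\rangle|/\hat\omega_{jS},$$
where $\hat\omega_{jS}$ is a standard error for the numerator. Let $t$ be a critical value.

**Algorithm 1** (*TBFMS*).

1. Set $\hat S=\varnothing$.
2. While some $j\notin\hat S$ has $W_{j\hat S}\ge t$, add the one with the largest statistic.
3. Let $\hat\theta$ be least squares on $\hat S$, and let $\hat s=|\hat S|$.

Theorems 2 and 3 also hold if the significant covariates are ranked by gain, or by absolute correlation with the residual as in orthogonal matching pursuit. The proof covers all three rules.

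### 3.2. Formal Analysis

Consider a sequence of problems with $p\to\infty$. Let $\Omega=\operatorname{Var}(\varepsilon)$ and $\omega(v)=(v'\Omega v)^{1/2}$.

**Condition 1** (*Regularity*). The design satisfies $M^{-1}\le\varphi_{\min}(K)\le\varphi_{\max}(K)\le M$. The mean satisfies $\|\mu\|\le p^M$ and $\|a\|^2\le Ms\log p$. The errors have mean zero, and the eigenvalues of $\Omega$ lie in $[M^{-1},M]$.

**Condition 2** (*Hypothesis Tests*). The critical value satisfies $\log p\le t^2\le M\log p$, and there is a margin $\delta\in[\Lambda^{-2},1/4]$ for which the following hold.

1. With probability at least $1-\pi_n$, $|\langle x_j,\varepsilon\rangle|\le(1-2\delta)\,t\,\omega(x_j)$ for all $j$.
2. With probability $1-o(1)$, $(1-\delta)\,\omega(\tilde x_{jS})\le\hat\omega_{jS}\le M$ for all $|S|<K$ and $j\notin S$.
3. For any nonrandom families $\mathscr F$ of sets of size at most $k\le K$, with probability $1-o(1)$,
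$$\max_{T\in\mathscr F}\|P_T\varepsilon\|^2\le M(k+\log|\mathscr F|+\log\log p).$$

Part 1 is the only size requirement, and it involves $p$ statistics. The errors need not be independent.

For Gaussian errors with any such $\Omega$, part 1 holds with $\pi_n=2p\{1-\Phi((1-2\delta)t)\}$. Part 3 follows from the chi-square tail bound, after enlarging $M$. If also $\Omega=\sigma^2I$, $\|\mu\|^2=O(n)$ and $K\log p=o(\delta^2n)$, then classical standard errors satisfy part 2. Indeed, the residual norm lies between $\|\varepsilon\|-\|P_{S\cup\{j\}\cup S_0}\varepsilon\|-\|a\|$ and $\|y\|$.

**Theorem 2.** *Suppose Conditions 1 and 2 hold. There is a constant $C$ such that, if $K\ge Cs/\delta^2$, there is a nonrandom family $\mathscr F$ with $\log|\mathscr F|\le Cs\log\log p$ for which the following hold with probability at least $1-\pi_n-o(1)$:*
$$\hat S\in\mathscr F,\qquad \hat s\le Cs,$$
$$\frac{\|X(\hat\theta-\theta_0)\|^2}{n}\le C\left[\frac{s\log\log p}{n}+\sum_j\theta_{0j}^2\,\mathbf 1\Big\{\theta_{0j}^2\le \frac{C\log p}{n}\Big\}+\frac{\|a\|^2}{n}\right].\tag{3.1}$$

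The right side of (3.1) is always $O(s\log p/n)$. It is $O(s\log\log p/n)$ when $a=0$ and the nonzero coefficients exceed a constant multiple of $\sqrt{\log p/n}$. This holds even though a constant fraction of the selected covariates may be irrelevant. The same bound holds for $\|\hat\theta-\theta_0\|^2$, by the lower eigenvalue bound.

## 4. Examples and Limits

### 4.1. Heteroskedastic Disturbances

Let $\hat\varepsilon_{jS}=(I-P_{S\cup\{j\}})y$. By the Frisch–Waugh–Lovell theorem, the robust statistic of White (1980) corresponds to
$$\hat\omega_{jS}^2=\sum_i\tilde x_{jS,i}^2\,\hat\varepsilon_{jS,i}^2 .\tag{4.1}$$
Write $\xi_S=(I-P_S)\mu$ for the omitted signal, and let $B=\max_{i,j}|X_{ij}|$.

**Condition 3** (*Heteroskedastic Data*). Condition 1 holds. The $\varepsilon_i$ are independent with $\mathrm E\varepsilon_i^4\le M$. For all $|S|\le K$ and all $j$,
$$n\sum_i\tilde x_{jS,i}^4\le M,\qquad n^{-1}\sum_i\xi_{S,i}^4\le M .$$
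Finally, $K^2\log^2p+K^2B^4\log p+\log^3p=o(n)$.

The two displayed bounds are empirical fourth moments of residualized covariates and of omitted signal.

**Theorem 3.** *Suppose Condition 3 holds and Algorithm 1 uses (4.1). The conclusions of Theorem 2 hold in each of the following cases.*

*(a) If $K/s\to\infty$, $t=O(\sqrt{\log p})$ and $\liminf t/\sqrt{2\log p}>1$, they hold with probability $1-o(1)$.*

*(b) If $K/(s\log^2p)\to\infty$, $K^2\log^6p=o(n)$ and $t=\Phi^{-1}(1-\alpha/p)$ with $1/p\le\alpha\le1/2$, they hold with probability at least $1-2\alpha-o(1)$.*

*The constant depends only on $M$ and the bound on $t^2/\log p$.*

Condition 4 of Kozbur (2020) assumes, among other things, bounded twelfth moments of the covariates, $|a_i|=O(n^{-1/2})$, and $K^4\log^3p=o(n)$. It also bounds the $\ell_1$ norm of the coefficients from regressing any covariate on fewer than $K$ others.

That condition implies Condition 3 (with $K$ reduced by one), provided $\log n=O(\log p)$ and the signal is bounded in the sense that $\|\theta_0\|_1=O(1)$. The $\ell_1$ bounds give the fourth moments, and the twelfth moments give $B=O(n^{1/12})$. Condition 4 does not state a bound on the signal. One is added here to control the standard errors of underfitted models.

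### 4.2. The Iterated Logarithm

**Theorem 4.** *There is a sequence of problems with independent standard normal errors, $a=0$, $p=n/2$ and $s=n^{1/3}$, with the following properties. All eigenvalues of $X'X/n$ are bounded above and away from zero, all nonzero coefficients are of order $n^{-1/6}$, and $\|\mu\|^2=O(n)$. With classical $t$-statistics and any $t=O(\sqrt{\log p})$, Algorithm 1 satisfies*
$$\|X(\hat\theta-\theta_0)\|^2/n\ge c\,s\log\log p/n$$
*with probability $1-o(1)$.*

Theorem 2 applies to this example with $t=2\sqrt{\log p}$, $\delta=1/10$ and $K=\lfloor\sqrt n\rfloor$. Only the first term of (3.1) is present, so the two bounds match.

### 4.3. The Eigenvalue Conditions

**Theorem 5.** *Let Algorithm 1 use (4.1). There are sequences of problems with independent Gaussian errors, $a=0$ and $p\asymp\sqrt n$, having the following properties.*

*(a) Let $\alpha\le1/2$ and $\rho\to0$ satisfy $\alpha p^{\rho/4}\to\infty$. Then $s=1$, Condition 3 holds with $K=\lfloor\rho^{-2}\rfloor$, and Kozbur's Condition 4 holds with $K=\lfloor\rho^{-1}\rfloor$. With $t=\Phi^{-1}(1-\alpha/p)$, both $\hat s$ and $\|X(\hat\theta-\theta_0)\|^2/\log p$ tend to infinity in probability.*

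*(b) Let $\kappa>2$, and let $m\to\infty$ with $\log m=o(\log n)$. Then $s$ is bounded, the error variances lie in $\{1,\kappa\}$, and Condition 3 holds with $K=m+s$ except for the bound on $\varphi_{\max}$. If $\limsup t^2/(2\log p)<\kappa$, then $\hat s\ge m$ and $\|X(\hat\theta-\theta_0)\|^2\ge c\,m\log p$ with probability $1-o(1)$.*

For fixed $\alpha$, part (a) applies to any $K\to\infty$ with $K=o(\log^2p)$. The factor $\log^2p$ in Theorem 3(b) is therefore sharp.

Part (a) also answers Kozbur's question. If $\log(1/\alpha)=o(\log p)$, take $\rho^2=\log(1/\alpha)/\log p$. The plain Bonferroni tests then fail to attain his bounds under his condition. If instead $\log(1/\alpha)\asymp\log p$, or if the critical value is inflated by one percent, Theorem 3(a) applies.

Part (b) shows that the upper eigenvalue bound is essential. Without it, no fixed multiple of the Bonferroni value works for all bounded patterns of heteroskedasticity.

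## 5. Conclusion

On well-conditioned designs, forward selection explores far fewer models than a union bound suggests. This justifies ordinary robust tests at essentially the Bonferroni level. It also identifies $s\log\log p/n$ as the worst-case error under strong signals. The constants here are not optimized, and extensions to nonlinear models are left open.

## Appendix A. Proofs

### A.1. Proof of Theorem 1

If $k>p$, there are at most $2^k$ sets and nothing needs to be proved. Assume $k\le p$.

**Lemma 1.** *For vectors $w_i$ and $u>0$, the number of $j$ with $\sum_i\langle x_j,w_i\rangle^2\ge u^2$ is at most $M\sum_i\|w_i\|^2/u^2$, provided this bound is less than $K$.*

*Proof.* Any set $J$ of at most $K$ such indices satisfies $|J|u^2\le\varphi_{\max}(K)\sum_i\|w_i\|^2$. So no such set has $K$ elements, and the inequality applies to the whole set. ∎

In particular, for a projection $\Pi$, at most $M\operatorname{rank}(\Pi)/u^2$ indices have $\|\Pi x_j\|\ge u$, under the same proviso.

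The next lemma counts the possibilities for a short block of steps. Fix sets $S$ and $L_0$, and write $\Pi_A=P_{S\cup A}-P_S$.

**Lemma 2.** *Let $\ell\le p$ and $N_1=720M\ell\Lambda^6/\delta^2$. Suppose $\ell=1$ or $N_1<K$. Consider the sets $T$ with $|T|\le\ell$ which have an ordering, and a vector $w$ with $\|w\|^2\le\Lambda\ell$, such that each $j\in T$ satisfies*
$$j\in L_0,\qquad\text{or}\qquad\|\Pi_{A(j)}x_j\|\ge\delta,\qquad\text{or}\qquad|\langle x_j,\Pi_{A(j)}w\rangle|\ge\delta .$$
*Here $A(j)$ is the set of predecessors of $j$. The number of such sets is at most $\{C(|L_0|+N_1)/\ell\}^\ell$.*

*Proof.* If $\ell=1$, then $T\subseteq L_0$. Otherwise put $d=\lceil\log_2\ell\rceil\le2\Lambda$ and $\rho^2=\delta^2/(45\Lambda^5)$. Dyadic intervals below are dyadic subintervals of $\{1,\dots,2^d\}$.

*The encoding.* Maintain a set $A\subseteq T$ and vectors $u_1,\dots,u_h$, starting from $A=\varnothing$ and $h=0$. Put $U_I=\sum_{i\in I,\,i\le h}u_i$. Call an index $j$ *listed* if at least one of the following holds:

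- $j\in L_0$;
- $\|\Pi_Ax_j\|\ge\rho$;
- $|\langle x_j,U_I\rangle|\ge\rho^2$ for some dyadic $I\subseteq\{1,\dots,h\}$.

If a listed index outside $A$ has not yet been queried, query the smallest one. That is, record one bit saying whether it belongs to $T$, and if so add it to $A$.

If there is nothing to query and $A\ne T$, let $j$ be the first element of $T\setminus A$ in the ordering. Then $A(j)\subseteq A$ and $j$ is not listed. Hence $j\notin L_0$ and $\|\Pi_{A(j)}x_j\|<\rho<\delta$, so the third alternative in the lemma holds. Record a *hint*, consisting of $j$ and a sign $\sigma$ with $\sigma\langle x_j,\Pi_{A(j)}w\rangle\ge\delta$. Set $u_{h+1}=\sigma\Pi_Ax_j$, and then add $j$ to $A$.

Stop when $A=T$ and there is nothing to query. The process can be replayed from the bits and hints, so these determine $T$. Let $H\le\ell$ be the final number of hints.

*The hint vectors are nearly orthogonal.* Each $u_i$ has norm less than $\rho$. Let $I$ be dyadic and $i\in I$. The elements of $I$ before $i$ form a disjoint union of at most $d$ dyadic intervals $I'$, all completed before hint $i$. At the time of that hint, each $U_{I'}$ lies in the range of $\Pi_A$. Since the hinted index $j$ is not listed,
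$$|\langle u_i,U_{I'}\rangle|=|\langle x_j,U_{I'}\rangle|<\rho^2 .$$
Expanding the square gives
$$\|U_I\|^2\le(2d+1)\rho^2\,|I\cap\{1,\dots,H\}|.\tag{A.1}$$

*There are few hints.* Let $w_i=\Pi_{A(j)}w$, where $j$ is the index in hint $i$, and let $w_0=0$. Then $\langle u_i,w_i\rangle\ge\delta$. Hints occur in the order of $T$. So the increments $\Delta_i=w_i-w_{i-1}$ are orthogonal, and $\sum_i\|\Delta_i\|^2\le\|w\|^2$.

Every pair $l<i$ lies in the left and right halves $I^-,I^+$ of exactly one dyadic interval. Therefore
$$\delta H\le\sum_{l\le i}\langle u_i,\Delta_l\rangle=\sum_i\langle u_i,\Delta_i\rangle+\sum_{|I|\ge2}\Big\langle U_{I^+},\sum_{l\in I^-}\Delta_l\Big\rangle\le(d+1)\sqrt{(2d+1)\rho^2H}\,\|w\| ,$$
where $\Delta_l=0$ for $l>H$. The last step applies Cauchy–Schwarz and (A.1) separately for each interval length. Since $(d+1)^2(2d+1)\le45\Lambda^3$, it follows that $H\le\ell/\Lambda$.

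*There are few queries.* Any index outside $L_0$ that is ever listed satisfies $\|\Pi_Tx_j\|\ge\rho$ or $\sum_I\langle x_j,U_I\rangle^2\ge\rho^4$. By Lemma 1 and (A.1), the number of such indices is at most
$$M\ell/\rho^2+M(d+1)(2d+1)H/\rho^2\le N_1 .$$

The bit string thus has length at most $|L_0|+N_1$ and contains at most $\ell$ ones. There are at most $\{e(|L_0|+N_1)/\ell\}^\ell$ such strings after padding with zeros. There are at most $2(2p)^{\ell/\Lambda}\le e^{3\ell}$ sequences of hints. ∎

To prove Theorem 1, put $\ell=\lceil k/\Lambda^6\rceil$. If $\ell>1$, then $\ell\le2k/\Lambda^6$, so Lemma 2 applies once $K\ge Ck/\delta^2$. Fix a reachable set, its ordering, and $y$.

*Phases.* Group the steps according to the value $\gamma\in\{\tau,2\tau,4\tau,\dots\}$ for which $\min_{l\le m}g_l\in[\gamma,2\gamma)$. These phases are intervals of steps. There are at most $C\Lambda$ possible values of $\gamma$, because $g_1\le\|\mu\|+\sqrt{Mk}\,\tau$.

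All gains in a phase are at least $\gamma$, and the first is less than $2\gamma$. Apply (R1) to that first step. It shows that the squared gains in the phase sum to at most $4Mk\gamma^2$, and that $\|v_{m-1}\|\le4\sqrt{Mk}\,\gamma$ for every step $m$ in the phase.

*Blocks.* Cut each phase into blocks. A block ends when it has $\ell$ steps, when its squared gains total at least $\Lambda\ell\gamma^2$, or when the phase ends. The number of blocks is at most $J=\min\{k,\,C(k/\ell+\Lambda)\}$. Note that $J\ell\le Ck$ and $J\le C\Lambda^6$.

*Approximating the error.* Consider a block $T$ which follows the set $S$. The vector $\Pi_T(y-\mu)$ lies in a ball of radius $\sqrt{Mk}\,\tau$ in a space of dimension at most $\ell$. Round it to a net of that ball, fixed in advance for each $(S,T)$, with mesh
$$\epsilon=\delta\tau\sqrt{\ell/(9M\Lambda)}\,/J .$$
The net needs at most $(1+2\sqrt{Mk}\,\tau/\epsilon)^\ell\le(C\Lambda^{10}/\delta)^\ell$ points.

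Let $v=P_Sy-\mu=P_S(y-\mu)-(I-P_S)\mu$. Let $\bar v$ be the sum of the net points of the earlier blocks, minus $(I-P_S)\mu$. Then $\|v-\bar v\|\le J\epsilon$ and $\|\bar v\|\le C\sqrt k\,\gamma$.

By Lemma 1, the set $\mathscr X=\{j:|\langle x_j,v-\bar v\rangle|\ge\delta\gamma/3\}$ has at most $\ell/\Lambda$ elements. The same lemma shows that
$$L_0=\mathscr X\cup\{j:|\langle x_j,\bar v\rangle|\ge\delta\gamma/3\}\cup\{j:\|P_Sx_j\|\ge\delta/2\}$$
has at most $Ck/\delta^2$ elements.

*Counting.* Let $w=\gamma^{-1}\Pi_{T'}y$, where $T'$ is $T$ without its last element. By the rule for ending blocks, $\|w\|^2\le\Lambda\ell$. For $j=j_m\in T$,
$$v_{m-1}=\bar v+(v-\bar v)+\gamma\Pi_{A(j)}w,\qquad P_{m-1}=P_S+\Pi_{A(j)} .$$
So (R2) implies the hypothesis of Lemma 2, with $\delta/3$ in place of $\delta$.

Describe each block by $\gamma$, then $\mathscr X$, then $T$, then its net point. Earlier blocks determine $S$ and $\bar v$. Given these, the four items have at most
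$$C\Lambda,\qquad 2e^\ell,\qquad(C\Lambda^6/\delta^2)^\ell,\qquad(C\Lambda^{10}/\delta)^\ell$$
possible values respectively. There are at most $J$ blocks and $J\ell\le Ck$. This proves Theorem 1. ∎

### A.2. Proof of Theorem 2

Work on the events in parts 1 and 2 of Condition 2. Let $k=\lceil C_*s\rceil$, with $C_*\ge1$ chosen below. Consider the first $r=\min(k,\hat s)$ steps, which select a set $\hat S_r$. Until $C_*$ is chosen, constants do not depend on it.

For $|S|<K$ and $j\notin S$, both $\|\tilde x_{jS}\|$ and $\hat\omega_{jS}$ are bounded above and away from zero. Thus $W_{jS}$, the gain from adding $j$, and $|\langle x_j,y-P_Sy\rangle|$ agree up to constant factors. Under any of the three ranking rules,
$$g_m\ge\tau:=ct,\qquad\max_j|\langle x_j,y-P_{m-1}y\rangle|\le Cg_m .\tag{A.2}$$

Put $\beta=\sqrt n\,\theta_0$ and define
$$b(u)=\sum_j\beta_j^2\,\mathbf 1\{|\beta_j|\le u\}\le su^2,\qquad E=\|P_{\hat S_r\cup S_0}(a+\varepsilon)\|^2 .$$

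**Lemma 3.** *If $S\subseteq\hat S_r$ and $|\langle x_j,y-P_Sy\rangle|\le g$ for all $j\in S_0$, then*
$$\|(I-P_S)X\theta_0\|^2\le C\{b(2Mg)+E\}.$$

*Proof.* Let $\zeta=(I-P_S)X\theta_0$. Split $S_0\setminus S$ into $D_1$, where $|\beta_j|>2Mg$, and the remainder $D_2$. Put $f_i=\sum_{j\in D_i}\beta_jx_j$. The lower eigenvalue bound gives $\|\beta_{D_1}\|^2\le M\|\zeta\|^2$. Now
$$\|\zeta\|^2=\langle y-P_Sy,f_1\rangle-\langle a+\varepsilon,(I-P_S)f_1\rangle+\langle\zeta,f_2\rangle .$$
The first term is at most $g\|\beta_{D_1}\|_1\le\|\beta_{D_1}\|^2/(2M)\le\|\zeta\|^2/2$. The second is at most $M\sqrt E\,\|\zeta\|$ in absolute value. The third is at most $\sqrt{M\,b(2Mg)}\,\|\zeta\|$. ∎

*The number of steps.* Since $\sum_{l=m}^rg_l^2=\|(P_r-P_{m-1})y\|^2$, Lemma 3 and (A.2) give
$$\sum_{l=m}^rg_l^2\le C\{b(Cg_m)+E\}.\tag{A.3}$$
Let $n_i$ count the gains in $[2^i\tau,2^{i+1}\tau)$. Applying (A.3) at the first such step gives $n_i\le C4^{-i}\tau^{-2}\{b(C2^i\tau)+E\}$. In the sum over $i\ge0$, each nonzero $\beta_j$ contributes a bounded geometric series. Hence
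$$r\le C(s+E/\tau^2).\tag{A.4}$$
Bounds of this kind go back to Zhang (2011a) and Kozbur (2020).

*The selected set is reachable.* Part 1 of Condition 2 gives
$$\|P_{\hat S_r\cup S_0}\varepsilon\|^2\le M\sum_{j\in\hat S_r\cup S_0}\langle x_j,\varepsilon\rangle^2\le Ck\tau^2 .$$
Thus $E\le Ck\tau^2$. Also, $v_{m-1}=P_{m-1}\varepsilon-(I-P_{m-1})\mu$. Lemma 3, (A.2) and (A.3) now give (R1) and the bound on $\|P_r(y-\mu)\|$, with a larger constant in place of $M$.

For (R2), suppose $j$ enters the model $S$ at step $m$ and $\|P_Sx_j\|<\delta/(2M)$. Then $\omega(\tilde x_{jS})\ge(1-\delta/2)\,\omega(x_j)$. Significance and part 2 of Condition 2 imply
$$|\langle\tilde x_{jS},y\rangle|\ge(1-3\delta/2)\,t\,\omega(x_j).$$
By part 1, $|\langle x_j,\varepsilon\rangle|\le(1-\delta/2)|\langle\tilde x_{jS},y\rangle|$. Since $\langle\tilde x_{jS},y\rangle=\langle x_j,\varepsilon\rangle-\langle x_j,v_{m-1}\rangle$,
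$$|\langle x_j,v_{m-1}\rangle|\ge\tfrac\delta2\|\tilde x_{jS}\|\,g_m\ge\tfrac{\delta}{2M}\,g_m .$$
This is (R2) with margin $\delta/(2M)$.

*Conclusion.* Let $\mathscr F$ be the family of reachable sets for these parameters. It is nonrandom, and Theorem 1 gives $\log|\mathscr F|\le Ck\log\Lambda$. Apply part 3 of Condition 2 to $\{T\cup S_0:T\in\mathscr F\}$. Outside an event of probability $o(1)$,
$$\|P_{\hat S_r\cup S_0}\varepsilon\|^2\le Ck\log\Lambda .$$
Substituting into (A.4) gives $r\le C's+Ck(\log\Lambda)/\Lambda$, for a constant $C'\ge1$.

Choose $C_*=2C'$. Then $r<k$ for large $p$, so the algorithm has stopped and $\hat S=\hat S_r$. At termination, Lemma 3 applies with $g=Ct$. Finally,
$$X(\hat\theta-\theta_0)=P_{\hat S}(a+\varepsilon)-(I-P_{\hat S})X\theta_0$$
has squared norm at most $C\{b(Ct)+\|a\|^2+s\log\Lambda\}$. This is (3.1). ∎

### A.3. Proof of Theorem 3

In case (a), choose a fixed $\delta>0$ with $\liminf(1-3\delta)t/\sqrt{2\log p}>1$. In case (b), let $\delta\log p\to0$ sufficiently slowly. In both cases,
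$$K\delta^2/s\to\infty,\qquad K\log p=o(\delta^2\sqrt n).$$
It remains to verify Condition 2, with a larger constant in place of $M$.

*Weighted Gram matrices.* Write $\sigma_i^2=\mathrm E\varepsilon_i^2$, and let $x_{ij}$ be the $i$th entry of $x_j$. Set
$$\Delta=\max_{j,l}\Big|\sum_ix_{ij}x_{il}(\varepsilon_i^2-\sigma_i^2)\Big| .$$
Symmetrization and Hoeffding's maximal inequality give $\mathrm E\Delta\le CB^2\sqrt{\log p/n}=o(1/K)$. A unit vector $v$ in the span of at most $K$ covariates has coefficients of $\ell_1$ norm at most $\sqrt{MK}$. So, uniformly over such $v$,
$$\Big|\sum_iv_i^2\varepsilon_i^2-\omega(v)^2\Big|\le MK\Delta=o_{\mathrm P}(1).\tag{A.5}$$

*Part 3.* Let $Z(\varepsilon)=\max_{T\in\mathscr F}\|P_T\varepsilon\|$, and let $\varepsilon^*$ be an independent copy of $\varepsilon$. Chebyshev's inequality, applied to $\varepsilon^*$ in the direction attaining $Z(\varepsilon)$, gives
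$$\mathrm P\{Z(\varepsilon)>u+\sqrt{2M}\}\le2\,\mathrm P\{Z(\varepsilon-\varepsilon^*)>u\}.$$

Condition on the magnitudes $|\varepsilon_i-\varepsilon_i^*|$. By (A.5), with probability $1-o(1)$ they satisfy $\sum_iv_i^2(\varepsilon_i-\varepsilon_i^*)^2\le8M$ for all $v$ as above. Apply Hoeffding's inequality for the random signs on a $1/2$-net of each unit sphere. This bounds the last probability by $5^k|\mathscr F|e^{-u^2/(64M)}+o(1)$, which proves part 3.

In particular, with probability $1-o(1)$,
$$\max_{|T|\le K}\|P_T\varepsilon\|^2\le CK\log p.\tag{A.6}$$

*Part 1.* Theorem 2.3 of Jing, Shao and Wang (2003) states the following. Let $Y_i$ be independent with mean zero, and let $D=(\sum\mathrm EY_i^2)^{1/2}/(\sum\mathrm E|Y_i|^3)^{1/3}$. Then, for $0\le u\le D$,
$$\frac{\mathrm P\{\sum Y_i\ge u(\sum Y_i^2)^{1/2}\}}{1-\Phi(u)}=1+O\big((1+u)^3/D^3\big),$$
with an absolute implied constant.

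For $Y_i=\pm x_{ij}\varepsilon_i$, the moment bounds give $D\ge cn^{1/6}$. Since $\Delta=o_{\mathrm P}(\delta)$, also $(\sum_iY_i^2)^{1/2}\le(1+\delta)\,\omega(x_j)$ for all $j$, with probability $1-o(1)$. Taking $u=(1-3\delta)t$ yields part 1 with
$$\pi_n=(2+o(1))\,p\,\{1-\Phi((1-3\delta)t)\}+o(1).$$
This is $o(1)$ in case (a). In case (b) it is $2\alpha+o(1)$, because $\delta t^2\to0$.

*Part 2.* Fix $j$ and $S$. Abbreviate $\tilde x=\tilde x_{jS}$, $P=P_{S\cup\{j\}}$ and $\xi=\xi_{S\cup\{j\}}$, and put $\|v\|_*^2=\sum_i\tilde x_i^2v_i^2$. Then $\hat\omega_{jS}=\|\varepsilon+\xi-P\varepsilon\|_*$.

Since $\max_i\tilde x_i^2\le\sqrt{M/n}$, (A.6) gives
$$\|P\varepsilon\|_*^2\le CK\log p/\sqrt n=o(\delta^2).\tag{A.7}$$
Cauchy–Schwarz gives $\|\xi\|_*^2\le M$, and (A.5) gives $\|\varepsilon\|_*\le C$. These bounds are uniform in $(j,S)$, and they prove the upper bound on $\hat\omega_{jS}$.

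For the lower bound, put
$$Y_i=\tilde x_i^2(\varepsilon_i+\xi_i)^2\frac{\sigma_i^2}{\sigma_i^2+\xi_i^2}.$$
Then $\sum Y_i\le\|\varepsilon+\xi\|_*^2$, $\sum\mathrm EY_i=\omega(\tilde x)^2$, and $\sum\mathrm EY_i^2\le C\sum\tilde x_i^4\le C/n$. Independent nonnegative variables satisfy
$$\mathrm P\Big\{\sum(\mathrm EY_i-Y_i)\ge u\Big\}\le\exp\Big\{-u^2\Big/\Big(2\sum\mathrm EY_i^2\Big)\Big\}$$
(Maurer, 2003). Take $u=C\sqrt{K\log p/n}=o(\delta)$ and a union bound over $(j,S)$. Together with (A.7) and $\omega(\tilde x)\ge1/M$, this proves the lower bound. ∎

### A.4. Proof of Theorem 4

The construction makes the algorithm select $s/2$ irrelevant covariates. Each is the best of about $\sqrt{\log s}$ candidates that differ only in their noise. Columns are not normalized below. Their norms are bounded above and away from zero, and rescaling does not affect the algorithm.

*Step 1: a nearly unitary triangular matrix.* Let $N$ be large and even, and put $\eta=(\log N)^{-1/2}$. Let $D$ be the $N\times N$ matrix with ones on the first superdiagonal and zeros elsewhere. Define
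$$R=(I-D)^{-\mathrm i\vartheta}=\sum_{d\ge0}R_dD^d,\qquad q_m=\sum_{d\le m}R_d=\prod_{d=1}^m(1+\mathrm i\vartheta/d).$$
Choose $\vartheta>0$ so that $\arg q_N=\sum_{d\le N}\arctan(\vartheta/d)=\pi/4+\eta/8$. Then
$$\vartheta\asymp\eta^2,\qquad|q_m|=1+O(\vartheta^2),\qquad|R_d|=O(\vartheta)\ \ (d\ge1),\qquad\sum_{d\le N}|R_d|\le1+\tfrac\pi4+o(1).$$
The inverse of $R$ is its entrywise conjugate $\bar R$. On the unit disc, $|(1-z)^{\pm\mathrm i\vartheta}|\le e^{\pi\vartheta/2}$. Von Neumann's inequality therefore gives $R^*R=I+O(\vartheta)$ in operator norm.

Regard $\mathbb C^N$ as a real inner product space. Let $b_l$ be the columns of $R$, with $b_0=0$, and set
$$x_l=b_l-\tfrac34b_{l-1}\ \ (l\le N),\qquad w_l=\mathrm ib_l-\eta b_{l-1}\ \ (l\le N/2),\qquad\mu=\sum_lb_l .$$
The vector $\mu$ is a combination of the $x_l$ with coefficients in $[1,4]$. Its coordinates are $\mu_l=q_{N-l}$, which equal $q_N+O(\vartheta)$ for $l\le N/2$.

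Put $A=\operatorname{Im}q_N$. Then $A\to2^{-1/2}$ and $\operatorname{Re}q_N=A(1-\eta/4)+O(\eta^2)$.

*Step 2: the noiseless path.* Let $m\le N/2$, and suppose $w_1,x_1,\dots,w_{m-1},x_{m-1}$ have been selected. They span the first $m-1$ complex coordinates. The gains of $w_m$ and $x_m$ are
$$\operatorname{Im}\mu_m=A+O(\eta^2),\qquad\operatorname{Re}\mu_m=A(1-\eta/4)+O(\eta^2).$$

For $l\ge m$, the inner products of $b_l$ and $\mathrm ib_l$ with the residual are the real and imaginary parts of
$$\zeta_l=\sum_{d=0}^{l-m}\bar R_d\,\mu_{l-d}.$$
For $l\le N/2$, $\zeta_l=q_N\bar q_{l-m}+O(\vartheta)$, and the leading term has argument in $[0,\pi/4+\eta/8]$. Thus
$$-O(\vartheta)\le\operatorname{Im}\zeta_l\le A+O(\vartheta),\qquad\operatorname{Re}\zeta_l\ge2/3 .$$
For all $l\ge m$, $|\zeta_l|\le1.8$. For $l>m$, $|\zeta_l-\zeta_{l-1}|=O(\vartheta)$, because successive coordinates of $\mu$ differ by $O(\vartheta)$.

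For $l>m$, the residualized $w_l$ and $x_l$ have norm at least one. Their gains are therefore at most
$$|\operatorname{Im}\zeta_l-\eta\operatorname{Re}\zeta_{l-1}|\le A-\eta/2,\qquad|\operatorname{Re}\zeta_l-\tfrac34\operatorname{Re}\zeta_{l-1}|\le1/2,$$
respectively. Selecting $w_m$ changes these inner products by $O(\vartheta)$ and leaves the gain of $x_m$ unchanged. The displayed bounds still hold. Hence $w_m$ is selected and then $x_m$, each with a lead of at least $\eta/8$.

The fitted coefficients are also needed. Write the current fit as $R\gamma$. The coefficient of a selected $w_l$ is $\operatorname{Im}\gamma_l$. For $l<m$, $\gamma_l=q_N\bar q_{m-1-l}+O(\vartheta)$, both before and after $w_m$ enters. Just after $w_m$ enters, its coefficient is $\operatorname{Im}\mu_m$. So every selected $w_l$ has coefficient at most $A+O(\vartheta)$ in absolute value.

*Step 3: creating ties.* In the Gram matrix of the $x_l$ and $w_l$, the $x$ block has eigenvalues in $[1/17,4]$. The $w$ block is $I+O(\eta^2)$, and the cross block is $O(\eta)$, in operator norm. Subtract $(1-\eta)I$ from the $w$ block. The Schur complement is $\eta I+O(\eta^2)$, so the result is still positive definite.

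Realize it as the Gram matrix of vectors $x_l,u_l\in\mathbb R^n$, with $n=N^3$. Put $L=\lfloor1/\eta\rfloor$. Using further orthonormal vectors $e_{l,h}$, orthogonal to all of these, define clusters of covariates
$$w_{l,h}=u_l+\sqrt{1-\eta}\,e_{l,h},\qquad h\le L .$$
One member from each cluster, together with the $x_l$, reproduces the original Gram matrix.

The shared parts of the clusters satisfy $\|\sum c_{l,h}u_l\|^2\le2\eta L\sum c_{l,h}^2\le2\sum c_{l,h}^2$. Thus the enlarged design has eigenvalues bounded above and away from zero. Let $V$ be the span of the $x_l$, $u_l$ and $e_{l,h}$. Add orthonormal covariates orthogonal to $V$ until $p=n/2$.

Suppose one member of cluster $l$ has been selected, with fitted coefficient $\hat\beta_l$. Any other member has inner product $(1-\eta)\hat\beta_l$ with the noiseless residual. Its residualized norm is at least $\sqrt{1-\eta}$. Its gain is thus at most $A(1-\eta/2)+O(\eta^2)$. So the path in Step 2 persists, with the same lead over all competitors outside the entering cluster.

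*Step 4: adding noise.* Multiply $\mu$ by $N$. The lead becomes $N\eta/8$, and $\|\mu\|^2=O(n)$. Noise changes each gain by at most
$$\|P_V\varepsilon\|+O_{\mathrm P}(\sqrt{\log p})=O_{\mathrm P}(\sqrt{NL})=o_{\mathrm P}(N\eta).$$
Classical $t$-statistics rank covariates by gain, and the leading statistic is of order $N$. With probability $1-o(1)$, the first $N$ steps therefore follow the same path.

Within cluster $l$, the algorithm chooses the member $h_l$ maximizing $\langle e_{l,h},\varepsilon\rangle$. These maxima are independent, and each exceeds $\sqrt{\log L}$ with probability tending to one. Also $\sum_l\langle u_l,\varepsilon\rangle^2=O_{\mathrm P}(N\eta)$. Hence, with probability $1-o(1)$,
$$\|X(\hat\theta-\theta_0)\|^2\ge\|P_{\hat S}\varepsilon\|^2\ge c\sum_{l\le N/2}\langle w_{l,h_l},\varepsilon\rangle^2\ge cN\log L .$$
Since $s=N$ and $\log L\sim\frac12\log\log p$, the theorem follows. ∎

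### A.5. Proof of Theorem 5

Both examples use sign arrays with $4^d$ rows and $2^d-1$ columns that are four-wise independent under a uniformly chosen row (Alon, Babai and Itai, 1986). After scaling, the columns are orthonormal. Any combination of them has empirical fourth moment at most three times its squared second moment. This gives the moment bounds in Condition 3.

In both examples $B=O(1)$, $K=n^{o(1)}$ and $\|\mu\|^2=O(\log p)$. The proofs of (A.5)–(A.7) do not use $\varphi_{\max}$. Moreover, $\|\xi\|_*\le Cn^{-1/4}\|\mu\|$. So, with probability $1-o(1)$,
$$\hat\omega_{jS}=(1+O(n^{-1/5}))\,\omega(\tilde x_{jS})\qquad\text{uniformly over }|S|<K .\tag{A.8}$$

**Part (a).** The hypotheses imply $\rho\log p\to\infty$ and $t^2\sim2\log p$. Let $f_0,\dots,f_{p-1}$ be the scaled columns of an array, and let $\Omega=I$. With $\lambda=\sqrt{1-\rho^2}$, set
$$x_0=f_0,\qquad x_j=\rho f_0+\lambda f_j\ \ (j\ge1),\qquad\mu=(t/2)f_0 .$$
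The sparse eigenvalues of order $\rho^{-2}$ are bounded above and away from zero.

Regressing $x_j$ on other covariates gives coefficients of $\ell_1$ norm at most one if $j\ge1$. For $j=0$ and at most $\rho^{-1}$ regressors, the norm is at most $\lambda^{-2}$. The remaining requirements of Kozbur's condition follow from bounded entries and (A.5).

Put $Z_j=\langle f_j,\varepsilon\rangle$. With probability $1-o(1)$, $\max_j|Z_j|\le2t$ and $Z_0=o(t)$. For $S$ not containing $0$, the normal equations give
$$F_S:=\langle f_0,y-P_Sy\rangle=\frac{t/2+Z_0-(\rho/\lambda)\sum_{j\in S}Z_j}{1+|S|\rho^2/\lambda^2}.$$
If $|S|\le1/(16\rho)$, then $F_S\in[t/4,3t/4]$ and $\|\tilde x_{0S}\|=1-o(1)$. By (A.8), covariate $0$ is insignificant.

Any other excluded covariate has $\langle\tilde x_{jS},y\rangle=\rho F_S+\lambda Z_j$. By (A.8), it is significant whenever $Z_j\ge t(1-\rho/5)$.

Since $1-\Phi(t-u)\ge e^{tu-u^2/2}\{1-\Phi(t)\}$ for $u\ge0$, the number of such $j$ is binomial with mean at least $\alpha p^{\rho/4}/2$. This mean diverges, so the number of steps diverges in probability. Each of these steps has squared gain at least $t^2/2$, while $\|\mu\|=t/2$. Thus $\|P_{\hat S}y-\mu\|^2/\log p\to\infty$ in probability.

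**Part (b).** Divide the observations into two equal groups with error variances $1$ and $\kappa$, and use one array on each group. Fix a small $\nu>0$, depending on $\kappa$ and on $\limsup t^2/(2\log p)$. Put
$$\lambda=\nu/\sqrt{1-\nu},\qquad s=\lceil8/\nu\rceil,\qquad Z=\sqrt{2\kappa\log p}.$$

On the first group, take orthonormal columns $d_1,\dots,d_s,f_*,f_1,\dots,f_m$. On the second, take orthonormal columns $e_{l,h}$ for $l\le m$ and $h\le L$, with $L$ as large as the array permits. Then $\log L\sim\log p$. The covariates are the $d_i$ and the clusters
$$x_{l,h}=\lambda e_{l,h}+f_l-f_{l-1},\qquad\text{where}\quad f_0=\sqrt{\nu/2}\,\Big(f_*+s^{-1/2}\sum_id_i\Big).$$
Let $\mu=-\beta\sum_id_i$ with $\beta=Z\sqrt{2(1-\nu)/(\nu s)}\le Z/2$. Then $-\langle f_0,\mu\rangle=\sqrt{1-\nu}\,Z$. The components along $e_{l,h}$, $f_*$ and $d_i$ show that the smallest eigenvalue of the design is bounded away from zero.

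With probability $1-o(1)$, the following hold uniformly in $l$ and $i$:

- $\max_h\langle e_{l,h},\varepsilon\rangle=Z+o(Z)$ and $\max_h|\langle e_{l,h},\varepsilon\rangle|=Z+o(Z)$;
- the inner products of $\varepsilon$ with $f_l$ and $d_i$ are $o(Z)$.

Argue by induction that step $l$ selects a member $x_l$ of cluster $l$ whose component $e_l$ has $\langle e_l,\varepsilon\rangle=Z+o(Z)$. Along such a path, Gram–Schmidt gives
$$\tilde x_1=x_1,\qquad\tilde x_l=x_l+(1-\nu)\tilde x_{l-1},\qquad\|\tilde x_l\|^2=1/(1-\nu).$$
The recursion for $\langle\tilde x_l,y\rangle$ starts at its fixed point, up to $o(Z)$, and is a contraction. Hence $\langle\tilde x_l,y\rangle=Z/\sqrt{1-\nu}+o(Z)$ uniformly in $l$.

The part of $\tilde x_l$ on the second group has squared norm at most $\nu$, so $\omega(\tilde x_l)^2=1+O(\kappa\nu)$. By (A.8), the best statistic in cluster $l$ is $Z(1+O(\kappa\nu))$, and it is attained by a member whose noise is $Z+o(Z)$. For small $\nu$ this statistic exceeds $t$.

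It remains to compare it with the other candidates. Let $P$ be the current projection.

- *Later clusters* are orthogonal to $\mu$ and to the current model. Their statistics are at most $(1+o(1))Z/\sqrt\kappa$.
- *Relevant covariates* satisfy $\langle d_i,\tilde x_{l'}\rangle=-(1-\nu)^{l'-1}\sqrt{\nu/(2s)}$. Summing geometric series shows that $\langle d_i,Py\rangle\in[-Z/4,0]$ up to $o(Z)$, and that $\|Pd_i\|^2\le1/(2s)$. Their statistics are at most $0.6Z$.
- *Other members of an earlier cluster* $l'$ residualize to $\lambda\{e_{l',h}-(I-P)e_{l'}\}$. Here $\langle e_{l'},\tilde x_{l'+d}\rangle=\lambda(1-\nu)^d$. So $\langle e_{l'},Py\rangle\in[0,Z]$ up to $o(Z)$, and $\|Pe_{l'}\|^2\le\nu$. Their statistics are at most $(2+o(1))Z/(\sqrt{2\kappa}-\sqrt{\kappa\nu})$.

Since $\kappa>2$, all three bounds lie below the best statistic in cluster $l$ when $\nu$ is small. This completes the induction.

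The algorithm therefore takes at least $m$ steps, each with gain at least $Z/2$. Since $\|\mu\|=O(Z)$, it follows that $\|P_{\hat S}y-\mu\|^2\ge c\,m\log p$. ∎
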